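\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{Tilings of Hexagonal Dungeons with Arbitrary Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Lai proved Blum's conjecture that the hexagonal dungeon with sides $a,2a,b$ has $13^{2a^2}14^{\lfloor a^2/2\rfloor}$ tilings when $b\geq 2a$. We enumerate the tilings of the hexagonal dungeon with arbitrary sides $a\le b\le c$. There are none if $b>2a$. Otherwise their number is a product of powers of $13$ and $14$, a factor $1$, $2$ or $15$, and an explicit determinant of order $2a-b$. Blum's formula is the case of the empty determinant. For fixed $a$ and $b$ the number is a polynomial in $c$ of degree $(2a-b)(2b-a)$, whose leading coefficient we evaluate. We also show that no product formula of MacMahon's type holds in general. The enumeration keeps track of the number of tiles of each shape.
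\end{abstract}

\maketitle

\section{Introduction}

MacMahon's theorem counts the lozenge tilings of every centrally symmetric hexagon on the triangular lattice. Problem 25 in Propp's survey \cite{Propp} concerns an analogue of these hexagons on a finer lattice, and predicts a formula for very special side-lengths. In this paper we treat all side-lengths.

The altitudes of the unit triangles subdivide the triangular lattice into the $G_2$-lattice, in which each unit triangle consists of six fundamental regions. Take a hexagon with sides $a,b,c,a,b,c\geq1$ on the triangular lattice, and travel around it. Each unit segment of the boundary is a side of one unit triangle of the hexagon. Cut this triangle along the altitude issuing from an endpoint of the segment, and discard the half that contains the segment. Use the initial endpoints on three alternate sides of the hexagon, and the terminal endpoints on the other three. What remains is Blum's \emph{hexagonal dungeon} $HD_{a,b,c}$ (see Figure \ref{fig}). Up to congruence it depends neither on the choice of the alternate sides nor on the order of $a,b,c$. A \emph{tile} consists of two fundamental regions with a common edge, and $\M(HD_{a,b,c})$ denotes the number of partitions of the dungeon into tiles.

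\begin{figure}\centering
\begin{tikzpicture}[scale=0.95]
\def\hex{(0,0)--++(0:4)--++(60:3)--++(120:2)--++(180:4)--++(240:3)--cycle}
\fill[gray!70] \hex;
\fill[white] (0,0) \foreach \ang/\na/\nb in {0/4/3,120/2/4,240/3/2}{
 \foreach \jj in {1,...,\na}{--++(\ang+30:0.866)--++(\ang-60:0.5)}
 \foreach \jj in {1,...,\nb}{--++(\ang+120:0.5)--++(\ang+30:0.866)}}--cycle;
\begin{scope}
\clip \hex;
\foreach \ang in {0,60,120}{
 \foreach \jj in {-14,...,14}{\draw[gray,very thin,rotate=\ang] (0.5*\jj,-8)--(0.5*\jj,8);}
 \foreach \jj in {-8,...,8}{\draw[rotate=\ang] (-8,0.866*\jj)--(8,0.866*\jj);}}
\end{scope}
\draw[thick] \hex;
\end{tikzpicture}
\caption{The hexagonal dungeon $HD_{2,3,4}$ (unshaded).}
\label{fig}
\end{figure}

Blum conjectured the following formula. Ciucu and Lai proved it by graphical condensation, with base cases checked by computer.

\begin{theorem}[Ciucu and Lai \cite{CL}]\label{blum}
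If $c\geq 2a$, then $\M(HD_{a,2a,c})=13^{2a^2}14^{\lfloor a^2/2\rfloor}$.
\end{theorem}

Lai \cite{Lai} refined this by the shapes of the tiles. Lai and Musiker \cite{LM} placed the auxiliary regions of \cite{CL} in a larger family, whose weighted tilings give cluster variables. Berggren, Borodin and George \cite{BBG} found the inverse Kasteleyn matrix for regions bounded by one zig-zag path in each direction, on any minimal periodic bipartite graph. A general hexagonal dungeon belongs to none of these families, because its boundary uses three zig-zag directions twice each. To our knowledge its tilings have not been enumerated outside the range of Theorem \ref{blum}.

Our main result removes both restrictions on the sides. Let $a\le b\le c$. We prove that $HD_{a,b,c}$ can be tiled if and only if $b\le 2a$, and that in this case
\begin{equation}\label{intro}
\M(HD_{a,b,c})=\epsilon_{a+b}\;13^{\lfloor 2(a^2-ab+b^2)/3\rfloor}\;14^{\lfloor (b-a)^2/2\rfloor}\;\Delta_{a,b,c}.
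\end{equation}
Here $\epsilon_j=1,15,2,1$ for $j\equiv0,\pm1,\pm2,3\pmod 6$ respectively, and $\Delta_{a,b,c}$ is an explicit determinant of order $2a-b$. Thus Blum's dungeons form the boundary of the tileable range. In its interior, the number of tilings grows with $c$ like the number of plane partitions in a $(2a-b)\times(2b-a)\times c$ box, and the limit of the ratio is again given by powers of $13$ and $14$. One might hope for a product formula for $\Delta_{a,b,c}$; we prove that there is none of MacMahon's type.

The proof does not use Theorem \ref{blum}, and needs no computer. It draws on two known ideas. One is the description of the lozenge determinant of a hexagon as multiplication by a linear form on a monomial complete intersection \cite{CN,LZ}; we replace the form by a $3\times3$ matrix of forms. The other is the description of a periodic dimer model by a line bundle on its spectral curve, and hence by theta functions \cite{Fock,KO}. Spectral curves of genus one also occur in the asymptotic study of periodically weighted lozenge tilings of a hexagon \cite{HK,Kui}.

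Section 2 collects the tools. Section 3 states the weighted form of (\ref{intro}) and derives its consequences. In Section 4 we express the number of tilings as the determinant of a map between spaces of theta functions, and in Section 5 we reduce this determinant to order $2a-b$. The proof is completed in Section 6.

\section{Preliminaries}

The tilings of a region are the perfect matchings of its dual graph. A tile is an obtuse triangle, an equilateral triangle or a kite. As in \cite{Lai}, we give these the weights $x$, $y$ and $z$, respectively. We write $\M_{x,y,z}$ for the sum, over all tilings, of the product of the weights of the tiles.

\begin{theorem}[Kasteleyn; see \cite{Ken}]\label{kast}
Let $G$ be a plane bipartite graph with positive edge weights and with equally many black and white vertices, whose bounded faces are bounded by cycles. Give signs to the edges so that on each bounded face of length $2j$ the number of negative edges is congruent to $j+1$ modulo $2$. Then the total weight of the perfect matchings of $G$ is the absolute value of the determinant of the signed, weighted, black-to-white adjacency matrix.
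\end{theorem}

Let $R=\C[X,Y,Z]$, and let $R_d$ be its homogeneous part of degree $d$.

\begin{theorem}[see {\cite[Section 3]{Beau}}]\label{beau}
Let $K$ be a $3\times3$ matrix of linear forms such that $\det K=0$ is a smooth plane cubic. Then the cokernel of $K\colon\mathcal O(-2)^3\to\mathcal O(-1)^3$ is a line bundle $\mathcal L$ of degree $0$ on the cubic.
\end{theorem}

Since line bundles on $\mathbb P^2$ have no first cohomology, it follows that for $d\ge1$ we have exact sequences
\begin{equation}\label{exact}
0\longrightarrow R_{d-2}^3\xrightarrow{\;g\mapsto gK\;}R_{d-1}^3\longrightarrow H^0(\mathcal L(d))\longrightarrow0 .
\end{equation}

We turn to theta functions. Fix $0<q<1$, write $q=e^{\pi i\omega/3}$ with $\omega$ purely imaginary, and set $\Lambda=6\Z+\omega\Z$. Define
\[
[u]=2\sin\frac{\pi u}{6}\prod_{j\geq1}\frac{1-2q^j\cos(\pi u/3)+q^{2j}}{1-q^j+q^{2j}} .
\]
This entire function is odd, is positive for $0<u<6$, and has simple zeros exactly on $\Lambda$. It satisfies $[u+6]=-[u]$ and $[u+\omega]=-q^{-1/2}e^{-\pi iu/3}[u]$. We have $[1]=[5]=1$, and we put
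\[
\alpha=[3],\qquad \beta=[2]=[4].
\]
As $q$ goes from $0$ to $1$, $\alpha$ increases continuously from $2$ to $\infty$.

Let $\Theta_m(\sigma)$ be the space of entire functions $h$ with
\[
h(u+6)=(-1)^mh(u),\qquad h(u+\omega)=(-q^{-1/2})^me^{-\pi i(mu-\sigma)/3}h(u).
\]
It depends only on $\sigma$ modulo $6$, and it contains $\prod_{j=1}^m[u-\xi_j]$ when $\sum\xi_j=\sigma$. For $m\ge1$ it has dimension $m$, and each nonzero element has $m$ zeros modulo $\Lambda$, with sum $\sigma$. For $\sigma\notin\Lambda$ we have $\Theta_0(\sigma)=0$. If $m\geq1$ and $h_1,\dots,h_m\in\Theta_m(\sigma)$, then locating the zeros in each variable gives the classical identity (see \cite{RS})
\begin{equation}\label{frob}
\det\bigl(h_i(u_j)\bigr)=C\,[u_1+\dots+u_m-\sigma]\prod_{i<j}[u_j-u_i],
\end{equation}
where $C$ is independent of the $u_j$.

By a \emph{volume} on a vector space we mean the absolute value of a nonzero alternating form of top degree. Direct sums carry the product volume. For the rest of this section, $\sigma\notin\Lambda+\Z$. We give $\Theta_m(\sigma)$ the volume $\vol(h_1,\dots,h_m)=|C|$, and we give the empty basis of $\Theta_0(\sigma)$ the volume $1/|[\sigma]|$. Setting $u_1=\xi\in\Z$ in (\ref{frob}) shows that for all $m\geq1$
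\begin{equation}\label{step}
\vol\bigl(h,[u-\xi]g_1,\dots,[u-\xi]g_{m-1}\bigr)=|h(\xi)|\,\vol(g_1,\dots,g_{m-1}),
\end{equation}
where $h\in\Theta_m(\sigma)$ and $g_i\in\Theta_{m-1}(\sigma-\xi)$.

Let $p$ be a local parameter at $u=0$, with $[u]=\gamma p+O(p^2)$. Write $W(h_1,\dots,h_j)$ for the determinant of the coefficients of $1,p,\dots,p^{j-1}$ in $h_1,\dots,h_j$. If $V$ and $U$ are spaces of power series with bases $\mathbf g$ and $\mathbf h$, and $W(\mathbf g)W(\mathbf h)\neq0$, then
\[
\W(V,U)=\frac{W(\mathbf g,\mathbf h)}{W(\mathbf g)W(\mathbf h)}
\]
does not depend on the bases.

A \emph{bracket product} is a function $G=\pm\prod_j[u-\xi_j]$ with integers $\xi_j$. Its degree is the number of factors, and we put $\Sigma G=\sum\xi_j$. Let $G_1,\dots,G_r$ be bracket products of degrees $m-m_1,\dots,m-m_r$, where $m_i\ge0$ and $\sum m_i=m$. Put $\sigma_i=\sigma-\Sigma G_i$. We denote by $D(G_1,\dots,G_r;\sigma)$ the factor by which the map
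\[
\bigoplus_i\Theta_{m_i}(\sigma_i)\longrightarrow\Theta_m(\sigma),\qquad (h_i)\longmapsto\sum_iG_ih_i,
\]
multiplies volumes. It is symmetric in the $G_i$.

\begin{lemma}[Peeling Lemma]\label{peel}\

{\rm(a)} Suppose that $[u-\xi]$ is a factor of each of $G_2,\dots,G_r$, where $r\geq2$. If $m_1=0$, then $D(G_1,\dots,G_r;\sigma)=0$. Otherwise
\[
D(G_1,\dots,G_r;\sigma)=|G_1(\xi)|\;D\Bigl(G_1,\frac{G_2}{[u-\xi]},\dots,\frac{G_r}{[u-\xi]};\sigma-\xi\Bigr).
\]
On the right the first summand is $\Theta_{m_1-1}(\sigma_1-\xi)$, and the others are unchanged.

{\rm(b)} If $G_2=\pm\prod_j[u-\xi_j]$, then $D(G_1,G_2;\sigma)=\bigl|[\sigma-\Sigma G_1-\Sigma G_2]\prod_jG_1(\xi_j)\bigr|$.

{\rm(c)} If $G_1(0)G_2(0)\ne0$, then
\begin{multline*}
D(G_1,G_2,[u]^{m_1+m_2};\sigma)\\
=\left|[\sigma_1][\sigma_2]\,\frac{G_1(0)^{m_1}G_2(0)^{m_2}}{\gamma^{m_1m_2}}\,\W\bigl(G_2\Theta_{m_2}(\sigma_2),G_1\Theta_{m_1}(\sigma_1)\bigr)\right|.
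\end{multline*}
\end{lemma}

\begin{proof}
(a). If $m_1=0$, the image lies in $[u-\xi]\Theta_{m-1}(\sigma-\xi)$, which has dimension $m-1$. Otherwise choose a basis $h,[u-\xi]g_1,\dots,[u-\xi]g_{m_1-1}$ of the first summand. All the images except $G_1h$ are divisible by $[u-\xi]$. Now apply (\ref{step}) in $\Theta_m(\sigma)$ and in $\Theta_{m_1}(\sigma_1)$.

(b). Remove the factors of $G_2$ one at a time by (a). At the end the second summand maps onto the target by $\pm1$, and the first summand is $\Theta_0(\sigma-\Sigma G_1-\Sigma G_2)$.

(c). For $h_1,\dots,h_j\in\Theta_{j+n}(\sigma)$ and a basis $g_1,\dots,g_n$ of $\Theta_n(\sigma)$, we claim that
\begin{equation}\label{jets}
\vol(h_1,\dots,h_j,[u]^jg_1,\dots,[u]^jg_n)=|\gamma|^{-\binom j2}\,|W(h_1,\dots,h_j)|\,\vol(g_1,\dots,g_n).
\end{equation}
If $W(h_1,\dots,h_j)=0$, a nontrivial combination of the $h_i$ lies in $[u]^j\Theta_n(\sigma)$, and both sides vanish. Otherwise row operations let us assume that $h_i$ has order exactly $i-1$ at $0$, and (\ref{jets}) follows from $j$ applications of (\ref{step}).

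Use (\ref{jets}) with $j=m_1+m_2$ in the target. Use it with $n=0$ in the first two summands, where it also shows that $W\neq0$ on every basis. Since $W(Gh_1,\dots,Gh_j)=G(0)^jW(h_1,\dots,h_j)$, the formula follows.
\end{proof}

\section{Extension of Blum's formula}

We first describe the ingredients of the formula. Set
\begin{gather*}
s=x^2+y^2,\qquad e=z^3+xs,\qquad f=s^2+xz^3,\qquad \mu=xy^2z^3,\\
P=s^3+2xsz^3+z^6,\qquad Q=P+\mu,\qquad \kappa=P/\mu .
\end{gather*}
The polynomials $P$ and $Q$ are those of \cite{Lai}. At $x=y=z=1$ we have $(s,e,f)=(2,3,5)$, $P=\kappa=13$ and $Q=14$. We record the identities
\begin{equation}\label{ids}
f=sy^2+xe,\qquad se=xf+y^2z^3,\qquad P=sf+z^3e,\qquad xQ=ef-y^4z^3 .
\end{equation}
Define two sequences of period $6$ by
\begin{align*}
(\epsilon_0,\dots,\epsilon_5)&=\Bigl(1,\ \frac{ef}{x\mu},\ \frac{s}{x^2},\ \frac{y^2}{x^2},\ \frac{s}{x^2},\ \frac{ef}{x\mu}\Bigr),\\
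(\lambda_0,\dots,\lambda_5)&=\Bigl(\frac{P}{sf},\ \frac{f}{sy^2},\ \frac{se}{y^2z^3},\ \frac{P}{z^3e},\ \frac{f}{xe},\ \frac{se}{xf}\Bigr).
\end{align*}
At $x=y=z=1$ these are $(1,15,2,1,2,15)$ and $(\frac{13}{10},\frac52,6,\frac{13}3,\frac53,\frac65)$.

Let $\zeta=p+O(p^3)\in\Z[\kappa][[p]]$ be the power series determined by
\begin{equation}\label{zeta}
\zeta(1+\zeta)=\frac{p\,(1+(\kappa+1)p)}{1+\kappa p}.
\end{equation}
For $a\le b\le c$ with $b\le2a$, put
\[
N=a+b,\qquad k=2a-b,\qquad l=2b-a,
\]
and
\begin{equation}\label{F}
F(p)=\frac{p^{6a}\,(1+(\kappa+1)p)^{b+c}}{\zeta^{a+b}\,(1+\zeta)^{a+c}\,(1+\kappa p)^{2a}\,(1+p+\zeta)^{2a}}=p^{5a-b}\bigl(1+O(p)\bigr).
\end{equation}
Let $L$ be the nilpotent matrix with rows and columns indexed by $-3a,\dots,3a-1$, whose only nonzero entries are
\[
L_{i,i+1}=1,\qquad L_{i,i+2}=\lambda_i .
\]
Our determinant is the $k\times k$ minor in the upper right corner of $F(L)$:
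\begin{equation}\label{Delta}
\Delta_{a,b,c}=\det\bigl(F(L)_{-3a+i,\,N+j}\bigr)_{0\le i,j<k}.
\end{equation}
It equals $1$ when $k=0$. Finally, set
\[
A=\left\lfloor\frac{2(a^2-ab+b^2)}{3}\right\rfloor,\qquad B=\left\lfloor\frac{(b-a)^2}{2}\right\rfloor .
\]

\begin{theorem}\label{main}
Let $a\le b\le c$ be positive integers. The dungeon $HD_{a,b,c}$ has a tiling if and only if $b\le 2a$. In that case
\begin{equation}\label{maineq}
\M_{x,y,z}(HD_{a,b,c})=\frac{\mu^{ab+bc+ca}}{(yz^2)^{a+b+c}}\;\epsilon_{a+b}\,\kappa^{A}\,(\kappa+1)^{B}\,\Delta_{a,b,c}.
\end{equation}
\end{theorem}

Setting $x=y=z=1$ gives (\ref{intro}). For $b=2a$ we have $k=0$, $A=2a^2$ and $B=\lfloor a^2/2\rfloor$. So Theorem \ref{main} contains Theorem \ref{blum}, and also Lai's result that the generating function is then a monomial times $P^{2a^2}Q^{\lfloor a^2/2\rfloor}$.\footnote{The exponents of $y$ and $z$ in our monomial differ from those printed in the arXiv version of \cite{Lai}.}

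Let
\[
\PP(k,l,c)=\prod_{i=1}^k\prod_{j=1}^l\frac{c+i+j-1}{i+j-1}
\]
be MacMahon's number of plane partitions in a $k\times l\times c$ box. Blum's formula is the case $k=0$ of the following statement.

\begin{corollary}\label{poly}
Fix $a\le b\le 2a$. For $c\geq b$, the number $\M(HD_{a,b,c})$ is a polynomial in $c$ of degree exactly $kl=(2a-b)(2b-a)$, and
\[
\lim_{c\to\infty}\frac{\M(HD_{a,b,c})}{\PP(k,l,c)}=\epsilon_{a+b}\,13^{A+kl}\,14^{B}.
\]
\end{corollary}

\begin{proof}
We have $F=w^cF_0$, where $F_0=p^{5a-b}(1+O(p))$ does not depend on $c$ and
\[
w=\frac{1+(\kappa+1)p}{1+\zeta}=1+\kappa p+O(p^2).
\]
The coefficient of $p^m$ in $w^c$ is a polynomial in $c$ with leading term $(\kappa c)^m/m!$. The entry of $L^mF_0(L)$ in position $(-3a+i,N+j)$ is $0$ for $m>l+j-i$, and is $1$ for $m=l+j-i$. Hence the $(i,j)$ entry in (\ref{Delta}) is a polynomial in $c$ with leading term $(\kappa c)^{l+j-i}/(l+j-i)!$. Therefore
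\[
\Delta_{a,b,c}=(\kappa c)^{kl}\det\Bigl(\frac1{(l+j-i)!}\Bigr)_{0\le i,j<k}+\text{lower powers of }c .
\]
By the hook length formula for a rectangle, the last determinant is $\prod_{i,j}(i+j-1)^{-1}$. This is the leading coefficient of $\PP(k,l,c)$.
\end{proof}

\begin{corollary}\label{div}
For $a\le b\le c$, the polynomial $P^AQ^B$ divides $\M_{x,y,z}(HD_{a,b,c})$ in $\Z[x,y,z]$. In particular, $13^A14^B$ divides $\M(HD_{a,b,c})$.
\end{corollary}

\begin{proof}
We may assume $b\le2a$. Since $\Delta_{a,b,c}\in\Z[\kappa,\lambda_0,\dots,\lambda_5]$, the right side of (\ref{maineq}) is $P^AQ^B$ times a fraction whose denominator is a product of powers of $x,y,z,s,e,f$. These six polynomials are irreducible in $\Z[x,y,z]$, and none of them divides $P$ or $Q$. For the first four this holds because $P$ and $Q$ contain both $x^6$ and $z^6$. For $e$ and $f$ it holds because $3$ and $5$ divide neither $13$ nor $14$.
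\end{proof}

We now evaluate two families with $k=1$, at $x=y=z=1$. Here $\Delta_{a,b,c}$ is a single entry of $F(L)$. The entries of $L^m$ count weighted paths with $m$ steps of length $1$ or $2$. So $\Delta_{a,b,c}$ is the coefficient of $p^l$ in $p^{b-5a}F(p)J(p)$, where
\[
J(p)=\sum_{I}\prod_{i\in I}\lambda_ip
\]
and $I$ runs over the subsets of $\{-3a,\dots,N-2\}$ with no two consecutive elements.

For $a=b=1$ we have $p^{-4}F=1+(13c-17)p+\cdots$ and $J=1+\frac{17}2p+\cdots$. Thus
\[
\M(HD_{1,1,c})=26c-17 .
\]
The first two values, $9$ and $35$, are easy to confirm by direct counting.

For $a=2$ and $b=3$ we find, modulo $p^5$,
\begin{align*}
\zeta/p&=1-13p^2+195p^3-2587p^4,\\
w&=1+13(p-p^2+2p^3-4p^4),\\
15J&=15+467p+4808p^2+18450p^3+25896p^4,\\
15p^{-7}FJ&=w^{c+2}\,(15-223p+3891p^2-65996p^3+1098776p^4).
\end{align*}
Hence $\M(HD_{2,3,c})=13^4\,\Pi(c+2)$ for $c\geq3$, where
\begin{equation}\label{quartic}
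\Pi(m)=1098776-915109\,m+745628\binom m2-588796\binom m3+428415\binom m4 .
\end{equation}
For instance, the dungeon with sides $2,4,3$, which lies just outside Blum's range, has $13^4\cdot3\cdot7\cdot127\cdot541$ tilings.

\begin{corollary}\label{noproduct}\

{\rm(a)} If $a\le b<2a$, then infinitely many primes divide at least one of the numbers $\M(HD_{a,b,c})$, $c\ge b$.

{\rm(b)} The largest prime factor of $\M(HD_{2,3,c})$ is not $O(c)$. Hence $\M(HD_{a,b,c})$ is not given by a quotient of products of fixed integers and of integers of size $O(a+b+c)$.
\end{corollary}

\begin{proof}
Part (a) follows from Corollary \ref{poly}, since the values of a nonconstant integer polynomial have infinitely many prime divisors.

For (b), the quartic $24\,\Pi$ has integer coefficients, and by (\ref{quartic})
\[
24\,\Pi(m)\equiv m(m+1)(m^2+m+3)\pmod 7 .
\]
The last factor is irreducible modulo $7$. So $24\,\Pi$ has an irreducible factor $\Pi_0\in\Z[m]$ of degree at least $2$. By a theorem of Nagell \cite{Nag}, for any such polynomial the largest prime factor of $\Pi_0(1)\cdots\Pi_0(n)$ exceeds a positive constant times $n\log n$, for large $n$.
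\end{proof}

\section{A determinant for $\M_{x,y,z}(HD_{a,b,c})$}

In Sections 4 and 5 we assume that $x,y,z>0$ and $\kappa>8$. We write $n=a+b+c$ and $S=ab+bc+ca$. Let
\[
K=\begin{pmatrix}sX&z^2Z&xz(X+Z)\\ xz(X+Y)&sY&z^2X\\ z^2Y&xz(Y+Z)&sZ\end{pmatrix}.
\]
Expanding the determinant gives
\begin{equation}\label{curve}
\begin{split}
\det K&=P\,XYZ-\mu\,(X+Y)(Y+Z)(Z+X)\\
&=Q\,XYZ-\mu\,(X+Y+Z)(XY+YZ+ZX).
\end{split}
\end{equation}

\begin{lemma}\label{block}
Let $\bar R=R/(X^{b+c},Y^{c+a},Z^{a+b})$, and let $K_{a,b,c}$ be the matrix of the map $\bar R_{n-2}^3\to\bar R_{n-1}^3$, $g\mapsto gK$, in the monomial bases. Then
\[
\M_{x,y,z}(HD_{a,b,c})=(yz^2)^{-n}\,|\det K_{a,b,c}| .
\]
\end{lemma}

\begin{proof}
Write $(X_1,X_2,X_3)=(X,Y,Z)$. The lattice points of the hexagon correspond to the monomials of degree $n$ whose exponents are at most $b+c$, $c+a$ and $a+b$. Its $S$ up-pointing unit triangles then correspond to the nonzero monomials of $\bar R_{n-1}$, and its $S$ down-pointing ones to those of $\bar R_{n-2}$. The down-pointing triangle $\mm$ borders the up-pointing triangle $\mm X_i$, and we say that segments parallel to their common side have \emph{type} $i$.

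The types $1,2,3$ occur in the same rotational order around every unit triangle. Following this order, label its fundamental regions $\bullet_1,\circ_1,\bullet_2,\circ_2,\bullet_3,\circ_3$, so that $\bullet_i$ and $\circ_i$ lie along the side of type $i$. Inside a unit triangle, $\bullet_i\circ_i$ is an obtuse tile and $\circ_i\bullet_{i+1}$ is a kite. Thus the weight of $\bullet_i\circ_j$ is $H_{ij}=x\delta_{i,j}+z\delta_{i,j+1}$, with indices modulo $3$. The equilateral tiles join $\bullet_i$ to the region $\circ_i$ on the other side of the segment of type $i$.

For each boundary segment, of type $i$ say, delete one fundamental region from the full hexagon: $\bullet_i$ if the segment lies on an up-pointing triangle, and $\circ_i$ otherwise. The other region along the segment is then forced into a kite. Up-pointing and down-pointing boundary triangles alternate from side to side, so removing these $2n$ kites leaves exactly $HD_{a,b,c}$. The dual graph $G$ of the region with the kites therefore has total matching weight $z^{2n}\M_{x,y,z}(HD_{a,b,c})$.

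The bounded faces of $G$ are squares, hexagons and $12$-gons. Make an equilateral edge negative if its black end lies in an up-pointing triangle. The three kinds of faces get $1$, $0$ and $3$ negative edges, so Theorem \ref{kast} applies.

There is one negative edge for each of the $3S-n$ interior unit segments. These edges match the black vertices of the up-pointing triangles with the white vertices of the down-pointing ones, and they form a block $-yI$ of the signed matrix. In the Schur complement of this block, the entry from $\bullet_i$ of $\mm$ to $\circ_j$ of $\mm X_r$ is
\[
y\,\delta_{i,r}\delta_{r,j}+y^{-1}H_{ir}H_{rj}.
\]
This is the coefficient of $X_r$ in $y^{-1}K_{ij}$. The Schur complement is thus $y^{-1}K_{a,b,c}$, of order $3S$, and the signed matrix has determinant $\pm y^{-n}\det K_{a,b,c}$.
\end{proof}

Since $\kappa>8$, we can choose $q$ so that $\alpha^3=\kappa$. We regard $X,Y,Z$ as the following elements of $\Theta_3(0)$:
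\[
X=-[u+1][u+2][u+3],\quad Y=-[u-1][u-2][u-3],\quad Z=[u+1][u][u-1].
\]
Also put $T=\kappa Z-X-Y$.

\begin{lemma}\label{param}
We have $\beta^4=\kappa+1$ and
\begin{equation}\label{lines}
\begin{gathered}
X+Y=-\alpha[u][u-3]^2,\qquad Y+Z=\alpha[u+2][u-1]^2,\\
X+Y+Z=\beta^2[u][u-2][u+2],\qquad T=\alpha\beta^2[u]^3 .
\end{gathered}
\end{equation}
The cubic $\det K=0$ is smooth, and $u\mapsto(X:Y:Z)$ is an isomorphism from $\C/\Lambda$ onto it.
\end{lemma}

\begin{proof}
Directly from the definitions,
\begin{equation}\label{symm}
(X,Y,Z)(u+2)=-(Y,Z,X)(u),\qquad (X,Y,Z)(-u)=-(Y,X,Z)(u).
\end{equation}
The function $X+Y$ vanishes at $0$ and $3$, so its third zero is also $3$. Evaluating at $u=1$, where $X=-\alpha\beta^2$ and $Y=Z=0$, gives its formula. By (\ref{symm}) we get the formula for $Y+Z$, and also $Z+X=\alpha[u-2][u+1]^2$. Multiplying the three formulas gives
\[
(X+Y)(Y+Z)(Z+X)=\alpha^3XYZ,
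\]
so $\det K$ vanishes on the image. The functions $X,Y,Z$ are a basis of $\Theta_3(0)$, as one sees by evaluating at $1,5,3$. They therefore embed $\C/\Lambda$ as a smooth cubic, which must be $\det K=0$.

Next, $X+Y+Z$ vanishes at $0$, and hence at $\pm2$ by (\ref{symm}). As $u\to0$ we have $(X+Y)/Z\to\alpha^3$. So the odd function $T$ vanishes at $0$ to order at least $2$, and hence to order $3$. Evaluating at $u=1$ gives the constants in the last two formulas. Finally $(X+Y+Z)/Z\to\beta^4$ as $u\to0$, so $\beta^4=\alpha^3+1$.
\end{proof}

The line bundle $\mathcal L$ of Theorem \ref{beau} has degree $0$. So there is a $t\in\C$ such that $H^0(\mathcal L(d))=\Theta_{3d}(t)$ for all $d\geq1$, compatibly with multiplication by $X,Y,Z$. The surjection in (\ref{exact}) becomes $g\mapsto gv$. Here the entries of the column $v=(v_1,v_2,v_3)^{\mathsf T}$ form a basis of $\Theta_3(t)$, and $v(u)$ spans the kernel of $K$ at each point of the cubic.

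\begin{lemma}\label{t}
We have $t\notin\Lambda+\Z$. For all integers $i$ and $j$,
\begin{equation}\label{lam}
\alpha\,\frac{[t+i][t+i+3]}{[t+i+1][t+i+2]}=\lambda_i,\qquad
\frac{[t-j][t+j]}{[t]^2}=\frac{\epsilon_j}{\alpha^{2\chi(3\nmid j)}\beta^{2\chi(2\nmid j)}},
\end{equation}
where $\chi$ is $1$ if its argument is true and $0$ otherwise.
\end{lemma}

\begin{proof}
The function $v_1$ vanishes wherever the last two columns of $K$ are dependent. This happens at $(1:0:0)$ and $(0:1:0)$, that is, at $u=\pm1$. By (\ref{ids}) it also happens at the point
\begin{equation}\label{point}
(X:Y:Z)=(sy^2f:\;y^2z^3e:\;xef),
\end{equation}
where $K$ annihilates $(0,f,-ze)^{\mathsf T}$. The zeros of $v_1$ have sum $t$, so (\ref{point}) is the point $u=t$. Since $XYZ$ vanishes on $\Lambda+\Z$, we have $t\notin\Lambda+\Z$.

By (\ref{lines}), the first expression in (\ref{lam}) is the value of $1+X/Y$ at $u=t+i+3$. By (\ref{symm}) and (\ref{point}), the values of $X/Y$ at $t$, $t+2$ and $t+4$ are
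\[
\frac{sf}{z^3e},\qquad\frac{y^2z^3}{xf},\qquad\frac{xe}{sy^2}.
\]
The shift $u\mapsto u+3$ replaces $X/Y$ by its reciprocal. Adding $1$ to these six values and using (\ref{ids}) gives the $\lambda_i$.

The second expression in (\ref{lam}) is even and $6$-periodic in $j$. For $j=1,2,3$ it equals, by (\ref{lines}), the value at $t$ of
\[
\alpha\beta^2\,\frac ZT,\qquad\alpha\,\frac{X+Y+Z}{T},\qquad\beta^2\,\frac{X+Y}{T},
\]
respectively. In the coordinates (\ref{point}), the identities (\ref{ids}) give $X+Y=y^2P$, $X+Y+Z=sQ$ and $T=x^2PQ/\mu$. Now substitute $P=\mu\alpha^3$ and $Q=\mu\beta^4$.
\end{proof}

\begin{lemma}\label{theta}
We have
\[
|\det K_{a,b,c}|=\Bigl(\frac{\mu}{\alpha^3\beta^5}\Bigr)^{S}\;\frac{D(X^{b+c},Y^{c+a},Z^{a+b};t)}{|[t]|^2}.
\]
\end{lemma}

\begin{proof}
Give $R_d^3$ the volume for which the monomial basis has volume $1$. A linear change of variables of determinant $1$ preserves it. The sequence (\ref{exact}) induces a second, \emph{algebraic} volume on $\Theta_{3d}(t)$. The algebraic volume of $g_1v,\dots,g_{3d}v$ is the volume in $R_{d-1}^3$ of $g_1,\dots,g_{3d}$ together with the images under $K$ of the monomial basis of $R_{d-2}^3$. Let $\rho_d$ be the ratio of $\vol$ to the algebraic volume.

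Let $I$ be an ideal generated by powers $F_i$ of distinct variables, in some coordinates of determinant $1$. Suppose that $\deg F_i=m-d_i$, where $d_i\geq1$ and $\sum d_i=m$. Any two of these degrees have sum at least $m$. So $I_{m-1}=\bigoplus F_iR_{d_i-1}$ and $I_{m-2}=\bigoplus F_iR_{d_i-2}$. We claim that
\begin{equation}\label{snake}
\bigl|\det\bigl(K\colon(R/I)^3_{m-2}\to(R/I)^3_{m-1}\bigr)\bigr|=D_I\cdot\frac{\prod_i\rho_{d_i}}{\rho_m},
\end{equation}
where $D_I$ is the factor by which $\bigoplus\Theta_{3d_i}(t)\to\Theta_{3m}(t)$, $(h_i)\mapsto\sum F_ih_i$, multiplies $\vol$.

To see this, choose $g_{ij}\in R_{d_i-1}^3$ so that for each $i$ the $g_{ij}v$ form a basis of algebraic volume $1$. Consider the family in $R_{m-1}^3$ consisting of the $F_ig_{ij}$ and the images under $K$ of the monomial basis of $R_{m-2}^3$. By definition its volume is the right side of (\ref{snake}). On the other hand, the $F_ig_{ij}$ and the images of the monomials of $I_{m-2}^3$ form a basis of $I_{m-1}^3$ of volume $1$. So the volume of the family is also the left side of (\ref{snake}).

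Apply (\ref{snake}) first to $I=((X+Y)^{d'},(Y+Z)^d)$, with $m=d+d'$, in the coordinates $X+Y$, $Y+Z$, $Z$. Both quotient spaces have a monomial basis indexed by the exponents of $X+Y$ and $Y+Z$. In these bases the map is block triangular, with $dd'$ diagonal blocks $K(1,-1,1)$. By (\ref{curve}) the left side is $P^{dd'}$. By (\ref{lines}) and Lemma \ref{peel}(b), $D_I=(\alpha^6\beta^5)^{dd'}|[t]|$. Since $P=\mu\alpha^3$, we obtain
\[
\frac{\rho_d\rho_{d'}}{\rho_{d+d'}}=\frac1{|[t]|}\Bigl(\frac{\mu}{\alpha^3\beta^5}\Bigr)^{dd'} .
\]
Using this twice gives $\rho_a\rho_b\rho_c/\rho_n=|[t]|^{-2}\bigl(\mu/(\alpha^3\beta^5)\bigr)^S$. Now apply (\ref{snake}) to $I=(X^{b+c},Y^{c+a},Z^{a+b})$.
\end{proof}

\section{Reduction to a determinant of order $2a-b$}

Let $a\le b\le c$ and $N=a+b$. As local parameter at $u=0$ we take
\begin{equation}\label{p}
p=-\frac{X+Y+Z}{(\kappa+1)(Y+Z)}=-\frac{[u][u-2]}{\alpha\beta^2[u-1]^2},
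\end{equation}
so that $[u]=\alpha\beta p+O(p^2)$. When $b\le2a$, put
\begin{gather*}
G_1=[u-3]^{b-a}[u-4]^{b+c}[u-5]^{c-a},\qquad G_2=[u-1]^{c-b}[u-2]^{a+c},\\
U=G_1\Theta_k(t-N),\qquad V=G_2\Theta_l(t+N).
\end{gather*}

\begin{lemma}\label{reduce}
If $b>2a$, then $D(X^{b+c},Y^{c+a},Z^{a+b};t)=0$. If $b\le2a$, then
\[
\frac{D(X^{b+c},Y^{c+a},Z^{a+b};t)}{(\alpha^3\beta^5)^S}
=\alpha^{2(a^2-ab+b^2)}\beta^{2(b-a)^2}\,\bigl|[t-N][t+N]\,\W(V,U)\bigr| .
\]
\end{lemma}

\begin{proof}
The three summands are initially $\Theta_{3a}(t)$, $\Theta_{3b}(t)$ and $\Theta_{3c}(t)$. We use Lemma \ref{peel}(a) in three stages.

First remove $[u-1]$ from the second and third products, $N$ times. If $b>2a$, then $N>3a$. The first summand is then exhausted while a common factor remains, and $D=0$. Otherwise each removal contributes $|X(1)|^{b+c}=(\alpha\beta^2)^{b+c}$, and the first summand becomes $\Theta_k(t-N)$.

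Next remove $[u+1]$ from the first and third products, $N$ times. The second product is now $\pm[u-1]^{c-b}[u-2]^{a+c}[u-3]^{a+c}$, so each removal contributes $\beta^{c-b}(\alpha\beta)^{a+c}$. The second summand becomes $\Theta_l(t+N)$.

Finally remove $[u-3]=-[u+3]$ from the first two products, $a+c\le3c$ times. The third product is now $[u]^N$, so each removal contributes $\alpha^N$.

The remaining products are $\pm G_1$, $\pm G_2$ and $[u]^N$, and the total contribution is
\[
\alpha^{N(2a+b+3c)}\beta^{N(a+b+4c)} .
\]
Apply Lemma \ref{peel}(c), with $|G_1(0)|=\alpha^{b-a}\beta^{b+c}$, $|G_2(0)|=\beta^{a+c}$ and $\gamma=\alpha\beta$. After division by $(\alpha^3\beta^5)^S$, where $S=ab+Nc$, the exponents of $\alpha$ and $\beta$ are
\begin{align*}
N(2a+b+3c)+k(b-a)-kl-3S&=3ab-kl=2(a^2-ab+b^2),\\
N(a+b+4c)+k(b+c)+l(a+c)-kl-5S&=ab-kl=2(b-a)^2 .\qedhere
\end{align*}
\end{proof}

From now on $b\le2a$. We compute $\W(V,U)$ by means of the following observation. Suppose that $\eta_j=p^j+O(p^{j+1})$ for $j\ge0$, and that $\eta_0,\dots,\eta_{l-1}$ span $V$. Suppose also that $U$ has a basis $\sum_jC_{ij}\eta_j=p^i+O(p^{i+1})$, $0\le i<k$. Then, by the definition of $\W$,
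\begin{equation}\label{minor}
\W(V,U)=\det(C_{i,l+j})_{0\le i,j<k}.
\end{equation}

We use two families of Baker--Akhiezer functions, one for $r=1$ and one for $r=2$. For $\sigma\in t+\Z$ and $i\in\Z$, let $\psi_i^\sigma$ be the constant multiple of
\[
[u]^i\,[u-r]^{-i-1}\,[u-\sigma-(i+1)r]
\]
whose expansion is $p^i+O(p^{i+1})$. It depends only on $\sigma$ modulo $6$. The functions $[u-r]^m\psi_i^\sigma$ with $0\le i<m$ form a basis of $\Theta_m(\sigma+mr)$. For $\xi\in\{1,\dots,5\}$ with $\xi\ne r$, put
\[
E_\xi=\frac{[r]\,[u-\xi]}{[\xi]\,[u-r]}=1+O(p).
\]

\begin{lemma}\label{three}
Let $\sigma'=\sigma+\xi-r$ and $\nu=\sigma+ir$. Then $E_\xi\psi_i^\sigma=\psi_i^{\sigma'}+d\,\psi_{i+1}^{\sigma'}$, where
\[
d=\frac{\alpha\beta\,[\xi-r]}{[\xi][r]}\cdot\frac{[\nu][\nu+\xi+r]}{[\nu+\xi][\nu+r]} .
\]
The number $d$ is real, nonzero, and has the sign of $\xi-r$.
\end{lemma}

\begin{proof}
After multiplication by $[u]^{-i}[u-r]^{i+2}$, the three functions lie in the two-dimensional space $\Theta_2(\nu+\xi+r)$, and the last two are independent. So there is a linear relation, and the coefficient of $p^i$ shows that $\psi_i^{\sigma'}$ enters it with coefficient $1$. We have
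\[
\frac{\psi^{\sigma'}_{i+1}}{\psi^{\sigma'}_i}=-\frac{[r]\,[u]}{\alpha\beta\,[u-r]}\cdot\frac{[u-\nu-\xi-r]\,[\nu+\xi]}{[u-\nu-\xi]\,[\nu+\xi+r]} .
\]
Setting $u=\xi$, where $E_\xi$ vanishes, gives the value of $d$.

For the sign, let $\tau_j=[t+j+1]/[t+j]$. By (\ref{lam}), $\tau_{j+2}/\tau_j=\lambda_j/\alpha>0$ and $\tau_0/\tau_{-1}=\epsilon_1/(\alpha\beta)^2>0$. Hence every ratio $\tau_j/\tau_{j'}$ is positive. The second fraction in $d$ is a product of $r$ such ratios.
\end{proof}

\begin{lemma}\label{identify}
We have $\W(V,U)=\Delta_{a,b,c}$.
\end{lemma}

\begin{proof}
Take $r=1$, and write $\phi_i=\psi_i^t$. By (\ref{p}), $p$ is the product of $E_2$ and $-[u]/(\alpha\beta[u-1])$. Multiplication by the latter function sends $\psi_i^{t+1}$ to $\phi_{i+1}$. So Lemma \ref{three} and (\ref{lam}) give
\begin{equation}\label{rec}
p\,\phi_i=\phi_{i+1}+\lambda_i\phi_{i+2}.
\end{equation}
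Since $N+k=3a$ and $k+l=N$, the bases above can be written as
\begin{align*}
\Theta_k(t-N)&=[u]^{3a}[u-1]^{-N}\Span(\phi_{-3a},\dots,\phi_{-N-1}),\\
\Theta_l(t+N)&=[u]^{-k}[u-1]^{N}\Span(\phi_k,\dots,\phi_{N-1}).
\end{align*}
Let $\Omega$ be the multiple of $G_2[u]^{-k}[u-1]^N$ with leading term $p^{-k}$. We have
\[
\frac{G_1}{G_2}=\pm\frac{X^{b+c}\,[u-1]^N}{Y^{a+c}\,[u+1]^N}.
\]
By (\ref{lines}), it follows that $G_1[u]^{3a}[u-1]^{-N}/\Omega$ is a constant multiple of
\begin{equation}\label{ratio}
\frac{X^{b+c}\,T^{2a}}{Y^{a+c}\,Z^{a+b}} .
\end{equation}

The function (\ref{ratio}) is homogeneous of degree $0$, so we may rescale the coordinates to have $Y+Z=-1$. Then $X=1+(\kappa+1)p$ by (\ref{p}). The second form of (\ref{curve}) becomes $p(YZ-X)=XYZ$, which is equation (\ref{zeta}) for $Z$. As $Z$ vanishes at $p=0$, we get $Z=\zeta$ and $Y=-1-\zeta$. Moreover, (\ref{zeta}) gives
\[
T=(\kappa+1)(\zeta-p)=-\frac{\kappa(\kappa+1)\,p^3}{(1+\kappa p)(1+p+\zeta)} .
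\]
Therefore (\ref{ratio}) is a constant multiple of the series $F(p)$ in (\ref{F}).

Put $\eta_j=\Omega\phi_{k+j}$. Then $\eta_0,\dots,\eta_{l-1}$ span $V$, and $U$ has the basis $\Omega F\phi_{-3a+i}=p^i+O(p^{i+1})$, $0\le i<k$. By (\ref{rec}), the coefficient of $\eta_{l+j}=\Omega\phi_{N+j}$ in $\Omega F\phi_{-3a+i}$ is $F(L)_{-3a+i,N+j}$ for $0\le j<k$. The lemma now follows from (\ref{minor}).
\end{proof}

\begin{lemma}\label{positive}
We have $\W(V,U)>0$.
\end{lemma}

\begin{proof}
Take $r=2$, and put $\sigma_0=t-N-2k$ and $\sigma_1=t+N-2l$. Then
\[
U=G_1[u-2]^k\Span(\psi^{\sigma_0}_i)_{0\le i<k},\qquad V=G_2[u-2]^l\Span(\psi^{\sigma_1}_j)_{0\le j<l}.
\]
The quotient of the two prefactors is a constant multiple of
\[
E_3^{\,b-a}\,E_4^{\,b+c}\,E_5^{\,c-a}\,E_1^{-(c-b)} .
\]
Apply these factors one at a time to the $\psi_i^{\sigma_0}$, working modulo $p^N$. The superscript increases in total by $-4a+2b+6c$, which is congruent to $\sigma_1-\sigma_0=8a-4b$ modulo $6$. By (\ref{minor}), $\W(V,U)$ is therefore the minor, in rows $0,\dots,k-1$ and columns $l,\dots,N-1$, of a product of upper unitriangular $N\times N$ matrices.

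By Lemma \ref{three}, each factor $E_3$, $E_4$ or $E_5$ gives a bidiagonal matrix with positive superdiagonal. Each factor $E_1^{-1}$ gives the inverse of a bidiagonal matrix with negative superdiagonal. Such an inverse is a product of elementary matrices, each with one positive superdiagonal entry. Thus all minors of all the factors are nonnegative, and so is every term in the Cauchy--Binet expansion of our minor.

One term is positive. There are $2(b+c-a)\geq l$ factors of the first kind. In $l$ of them, take the minor that shifts a block of $k$ consecutive indices by one; it is a product of superdiagonal entries. In all the other factors take a principal minor, which equals $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose first that $x,y,z>0$ and $\kappa>8$. These conditions define an open set, which contains $(1,1,1)$. By Lemmas \ref{block} and \ref{theta},
\[
\M_{x,y,z}(HD_{a,b,c})=\frac{\mu^S}{(yz^2)^n}\cdot\frac{D(X^{b+c},Y^{c+a},Z^{a+b};t)}{(\alpha^3\beta^5)^S\,|[t]|^2}.
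\]

\textbf{Case I. $b>2a$.} The right side is $0$ by Lemma \ref{reduce}. Hence there are no tilings.

\textbf{Case II. $b\le 2a$.} By Lemmas \ref{identify} and \ref{positive}, $|\W(V,U)|=\Delta_{a,b,c}>0$. Lemma \ref{reduce} and the second formula in (\ref{lam}) then give
\[
\M_{x,y,z}(HD_{a,b,c})=\frac{\mu^S}{(yz^2)^n}\;\epsilon_N\;\alpha^{2(a^2-ab+b^2)-2\chi(3\nmid N)}\;\beta^{2(b-a)^2-2\chi(2\nmid N)}\;\Delta_{a,b,c}.
\]
This is positive, so a tiling exists. Since $a^2-ab+b^2\equiv N^2\pmod3$ and $b-a\equiv N\pmod 2$, the exponents of $\alpha$ and $\beta$ are $3A$ and $4B$. As $\alpha^3=\kappa$ and $\beta^4=\kappa+1$, we obtain (\ref{maineq}) on our open set. Both sides of (\ref{maineq}) are rational functions of $x,y,z$, so it holds identically. \qed

\section{Concluding remarks}

The proof shows where the constants in Blum's formula come from. For unit weights the spectral curve is
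\[
(X+Y)(Y+Z)(Z+X)=13\,XYZ .
\]
The numbers $13$ and $14$ are the values $[3]^3$ and $[2]^4$ of its theta function, which accounts for the floor functions in the exponents. The line bundle corresponds to the point $(10:3:15)$ of the curve, and this point supplies the factors $2$, $3$ and $5$. Indeed, $\epsilon_j$ is the product of the two periodic factors in \cite[Theorem 3.1]{CL} at the residue $j$.

We leave two questions open. First, the exponents in Corollary \ref{div} are not always the exact ones. For example, (\ref{intro}) gives $\M(HD_{2,2,2})=2\cdot7^2\cdot13^4$, while $A=2$ and $B=0$. Second, Corollary \ref{poly} gives the asymptotics only when one side grows. When all three sides grow proportionally, so does the order of $\Delta_{a,b,c}$, and we have not determined the growth constant. The methods of \cite{HK,Kui} seem well suited to this problem.

\end{document}
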